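# Rogue waves of every order from arbitrarily small vanishing initial conditions under periodic forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the periodically driven nonlinear Schrödinger equation generates rogue waves from initial conditions that vanish at infinity. For a weak or fast driver, the solution is a uniform forced oscillation plus a solution of the integrable equation on a nonzero background, up to a controlled error. Suitable Lorentzian and sech data then excite the Peregrine wave and the Kuznetsov–Ma breather, also with weak damping. Without damping, one fixed driver produces a rogue wave of prescribed order, to prescribed local accuracy, from data that are arbitrarily small in any given Sobolev norm. We also compute the self-induced background and show that it is nonlinearly unstable for every nonzero driver.

## I. Introduction

Which exact solutions of an integrable equation remain observable when integrability is broken, and from which initial states? For the focusing nonlinear Schrödinger (NLS) equation, this question is asked above all of the Peregrine rogue wave (PRW), the Kuznetsov–Ma (KM) and Akhmediev breathers [1], and the higher-order rational waves [2]. All of them require a nonzero background.

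Karachalios, Kyriazopoulos and Vetas [3] found numerically that a time-periodic driver can supply this background, so that PRW-like events grow out of decaying data. They attributed the events to the modulational instability (MI) of continuous waves, and conjectured thresholds in the driver's amplitude and frequency. Later simulations found similar events for localized drivers [4] and for plane-wave data [5].

The rigorous results we know of address other questions. They give PRW asymptotics in the semiclassical integrable equation [6], and instability and global existence on a constant background [7]. They also give finite-time proximity between integrable and non-integrable models that share a background [8]. To our knowledge, the effect reported in [3] has not been proved in any parameter regime.

We prove it in the regime of weak or fast driving, and in a stronger form:

- The Lorentzian and sech profiles of [3], with a matched driver, converge at an explicit rate to the exact PRW and KM solutions (Theorem 1 and its corollary).
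- For a *fixed* driver, *arbitrarily small* localized data excite the rogue wave of order $N$. Its peak is about $N+1$ times the largest amplitude that the background ever attains (Theorem 2). This is the main result.
- For *every* driver the self-induced background is unstable, so the instability has no threshold (Theorem 3).

Several ideas are borrowed. High-frequency averaging of driven wave equations was developed formally in [9]. The view of Akhmediev breathers as homoclinic orbits, and their persistence on periodic domains, come from [10]; see [11] for recent work on unstable manifolds of Stokes waves. The KM breather has been interpreted as a soliton interfering with a plane wave [12]. We also use the matrix Darboux transformation [13] and the Herglotz property of Floquet exponents [14].

Section II contains the statements and proofs. Section III summarizes them and says what remains open.

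## II. Analytical results

### a. The model

We consider, for $x\in\mathbb R$,

$$
iu_t+\tfrac\nu2u_{xx}+\sigma|u|^2u+i\gamma u=\Gamma e^{i\Omega t},\qquad u(\cdot,0)=u_0\in H^1(\mathbb R),\tag{1}
$$

with $\nu,\sigma>0$, $\gamma\ge0$, $\Omega\in\mathbb R$ and $\Gamma\in\mathbb C\setminus\{0\}$. For $\Omega\ne0$ set

$$a=\Gamma/\Omega,\qquad \epsilon=\sigma|\Gamma|^2/\Omega^3 .$$

Measure $u$ in units of $a$, $x$ in units of $\sqrt{\nu/\sigma}/|a|$, and $t$ and $1/\gamma$ in units of $1/(\sigma|a|^2)$. Then (1) becomes

$$
iu_t+\tfrac12u_{xx}+|u|^2u+i\gamma u=\Omega e^{i\Omega t},\qquad \Omega=1/\epsilon .\tag{2}
$$

Let $b(t)$ be the $x$-independent solution with $b(0)=0$. For $\nu=\sigma=1$ and real $\omega$, put $u=b+e^{i\omega t}z$ and $c=e^{-i\omega t}b$. Then $z(0)=u_0$ and

$$
iz_t+\tfrac12z_{xx}+\alpha_1z+\alpha_2\bar z+2\alpha_3|z|^2+\bar\alpha_3z^2+|z|^2z=0,\tag{3}
$$

where $\alpha_1=2|c|^2-\omega+i\gamma$, $\alpha_2=c^2$ and $\alpha_3=c$. Solutions are understood as mild solutions of (3). This equation is locally well posed in the algebra $H^m(\mathbb R)$, $m\ge1$.

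If all $\alpha_j$ equal $1$, then (3) is the integrable equation

$$
i\psi_t+\tfrac12\psi_{xx}+(|\psi|^2-1)\psi=0\tag{4}
$$

for $\psi=1+z$. Its PRW and KM solutions are

$$
\Psi_1=1-\frac{4(1+2it)}{1+4x^2+4t^2},\qquad 
\Psi_{\rm KM}=1-\frac{\frac12w^2\cos w\ell t+iw\ell\sin w\ell t}{\ell\cosh wx-\cos w\ell t},\tag{5}
$$

with $w>0$ and $\ell=\sqrt{1+w^2/4}$. As $w\to0$, $\Psi_{\rm KM}\to\Psi_1$ locally uniformly. We write $\Psi_N$ for the fundamental rational rogue wave of order $N$, recalled in paragraph e. It satisfies $|\Psi_N(0,0)|=2N+1$.

### b. The self-induced background

Let $\gamma=0$ and, without loss of generality, $\nu=\sigma=1$ and $\Gamma>0$. Set $B=e^{-i\Omega t}b$ and $\rho=|B|^2$. Then

$$B'=i[(\rho-\Omega)B-\Gamma],\qquad \rho'=-2\Gamma\,\mathrm{Im}B,$$

and $H=\frac12\rho^2-\Omega\rho-2\Gamma\,\mathrm{Re}B$ is conserved. On the level $H=E$,

$$
\rho'^2=4\Gamma^2\rho-\left(\tfrac12\rho^2-\Omega\rho-E\right)^2.\tag{6}
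$$

Our background has $E=0$, so $\rho'^2=\rho\,q(\rho)$ with $q=4\Gamma^2-\rho(\rho/2-\Omega)^2$. Let $\rho_{\max}$ be the least positive zero of $q$.

- If $27\Gamma^2\neq2\Omega^3$, this zero is simple. Then $B$ is periodic with period $p=2\int_0^{\rho_{\max}}(\rho q)^{-1/2}d\rho$, and it vanishes at every multiple of $p$.
- If $27\Gamma^2=2\Omega^3$, then $\rho$ increases to $2\Omega/3$, and $B\to h=-\sqrt{2\Omega/3}$ exponentially.

So the background is not a continuous wave. For $\Omega>0$ its maximal density jumps from $2\Omega/3$ to $8\Omega/3$ as $\epsilon$ crosses $2/27$.

In the normalization (2), $q=\Omega^2[4-\rho(1-\epsilon\rho/2)^2]$. Hence, for small $\epsilon$,

$$\max|b|=2+O(\epsilon),\qquad p=2\pi|\epsilon|(1+O(\epsilon)).$$

Now allow $\gamma\ge0$ in (2). Write $b=e^{3it}(\zeta-\Theta)$ with $\Theta=e^{i(\Omega-3)t}$. Then

$$i\zeta'=3\zeta-(|\zeta-\Theta|^2+i\gamma)(\zeta-\Theta),\qquad\zeta(0)=1.$$

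At $\zeta=1$ the right side equals $3\Theta+\bar\Theta-\Theta^2-i\gamma(1-\Theta)$, whose primitive is $O(|\epsilon|+\gamma t)$. Gronwall's inequality gives

$$
|b(t)-e^{3it}+e^{i\Omega t}|\le C(|\epsilon|+\gamma)e^{Ct},\tag{7}
$$

with an absolute constant $C$, as long as the right side is at most $1$.

### c. Excitation of rogue waves

**Theorem 1.** *For each $L>0$ there is $C$ with the following property. Let $\psi$ solve (4), with $\psi-1\in C([0,T];H^3)$ of norm at most $L$. Put*

$$\delta=|\epsilon|+\gamma+\|1+u_0-\psi(\cdot,0)\|_{H^1}.$$

*If $C\delta e^{CT}\le1$, then the solution of (2) exists on $[0,T]$, and*

$$
\|u-b-e^{3it}(\psi-1)\|_{H^1}+\|u+e^{i\Omega t}-e^{3it}\psi\|_{L^\infty}\le C\delta e^{Ct}.\tag{8}
$$

Thus the driver turns the vanishing datum $u_0$ into the datum $1+u_0$ for the integrable equation. The term $e^{i\Omega t}$ is uniform in space and has zero mean over a driving period.

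**Corollary.** *In the following cases, (8) holds for the rescaled solution of (1) with $\delta=|\epsilon|+\gamma$.*

1. *Let $u_0=\alpha/(1+\beta^2x^2)$ with $\alpha=2\beta\sqrt{\nu/\sigma}$, and let $\Gamma/\Omega=-\alpha(1+2it_*)/4$ with $t_*>0$. Then $\psi=\Psi_1(x,t-t_*)$.*
2. *Let $u_0=\beta\sqrt{\nu/\sigma}\,\mathrm{sech}\,\beta x$, the bright soliton, and let $\Gamma/\Omega=-i|a|$. Then $\psi=\Psi_{\rm KM}(x,t-\pi/(2w\ell))$ with $w=\beta\sqrt{\nu/\sigma}/|a|$.*
3. *Let $\Gamma,\Omega>0$, and let the rescaled datum be the positive hump $\frac12w^2/(1+\ell\cosh wx)$. Then $\psi=\Psi_{\rm KM}(x,t-\pi/(w\ell))$.*

*Proof.* The three rescaled data are

$$\frac{-4(1-2it_*)}{1+4t_*^2+4x^2},\qquad iw\,\mathrm{sech}\,wx,\qquad \frac{w^2/2}{1+\ell\cosh wx}.$$

By (5), each equals $\psi(\cdot,0)-1$. ∎

The datum $1/(1+x^2)$ of [3] is case 1 with $\sigma=4\nu$. In cases 2 and 3 the event approaches the PRW as $w\to0$.

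In Theorem 1, smaller data need longer times and hence a smaller $\epsilon$. The main result removes this restriction.

**Theorem 2.** *Let $\gamma=0$. Fix integers $N,m\ge1$ and numbers $K\geq1$, $\eta>0$. There is $\epsilon_0>0$ such that the following holds for each fixed $\epsilon$ with $0<|\epsilon|<\epsilon_0$. There are $C,\mu>0$, a frequency $\omega=3+O(\epsilon)$, times $t_n\to\infty$, and solutions $u_n$ of (2) on $[0,t_n+K]$, with*

$$
\|u_n(t)-b(t)\|_{H^m(\mathbb R)}\le Ce^{\mu(t-t_n)}\qquad(0\le t\le t_n),\tag{9}
$$

$$
|u_n(x,t)+e^{i\Omega t}-e^{i\omega t}\Psi_N(x,t-t_n)|<\eta\qquad(|x|\le K,\ |t-t_n|\le K).\tag{10}
$$

*In particular $\|u_n(0)\|_{H^m}\to0$, while $\sup|u_n|>2N+2-2\eta$ and $\max|b|=2+O(\epsilon)$.*

### d. Averaging: proof of Theorem 1

Take $\omega=3$. By (7), $c=1-\Theta+O(\delta e^{Ct})$. The functions

$$2|1-\Theta|^2-3,\qquad(1-\Theta)^2,\qquad1-\Theta$$

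all have mean $1$. So the $\alpha_j$ are bounded, and $\int_0^t(\alpha_j-1)\,d\tau=O(\delta e^{Ct})$.

Write (3) as $z_t=\frac i2z_{xx}+\mathcal N(t,z)$. Let $S(t)=e^{it\partial_x^2/2}$ and $z^0=\psi-1$. Then

$$
z-z^0=S(t)\big(z(0)-z^0(0)\big)+\int_0^tS(t-\tau)[\mathcal N(\tau,z)-\mathcal N(\tau,z^0)]\,d\tau+\mathcal R,\tag{11}
$$

$$
\mathcal R=\sum_{j=1}^4\int_0^t(\alpha_j(\tau)-1)\,S(t-\tau)\pi_j(z^0(\tau))\,d\tau .
$$

Here $\alpha_4=\bar\alpha_3$ and $(\pi_1,\dots,\pi_4)=(iz,\,i\bar z,\,2i|z|^2,\,iz^2)$.

Since $z^0$ is bounded in $H^3$, the $\tau$-derivative of $S(t-\tau)\pi_j(z^0(\tau))$ is bounded in $H^1$. Integration by parts gives $\|\mathcal R\|_{H^1}\le C\delta e^{Ct}$. While $\|z-z^0\|_{H^1}\le1$, the map $\mathcal N$ is Lipschitz with a constant depending only on $L$. Gronwall's inequality and continuation bound the first term of (8). The second follows from (7) and Sobolev embedding. ∎

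### e. Breathers of the integrable equation

We use the $N$-fold Darboux formula [2, 13]. Let $A=\mathrm{diag}(\ell_1,\dots,\ell_N)$ with distinct $\ell_j>0$. Let $f,g$ be $\mathbb C^N$-valued, with $(f_j,g_j)\ne0$ for each $j$, and suppose

$$
f_x=Af+g,\quad g_x=-f-Ag,\quad f_t=iAf_x,\quad g_t=iAg_x,\quad AG+GA^*=ff^*+gg^*.\tag{12}
$$

Then $\psi=1+2g^*G^{-1}f$ solves (4).

This formula is invariant under changes of basis in $\mathbb C^N$. We may therefore take $A$ upper bidiagonal, with the $\ell_j$ on the diagonal and ones above it, and $f(0,0)=g(0,0)=e_N$.

No left eigenvector $y^*$ of this $A$ annihilates $e_N$, even when some $\ell_j$ coincide. The pair $(y^*f,y^*g)$ solves a closed linear system, so it never vanishes. It follows that

$$G=\int_0^\infty e^{-\tau A}(ff^*+gg^*)e^{-\tau A^*}d\tau$$

is positive definite everywhere. Thus $\psi$ is a solution depending smoothly on $(\ell_j)\in(0,\infty)^N$.

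For $\ell_1=\dots=\ell_N=1$ it is the rational wave of order $N$, and we set $\Psi_N=(-1)^N\psi$. Multiplying the last equation of (12) by $G^{-1}$ and taking the trace gives $\psi(0,0)=1+2\sum\ell_j$.

**Lemma 1.** *Given $N,K,\eta$, there are $k_0,\mu_1>0$ and a smooth $Z(\theta,t)$, $2\pi$-periodic in $\theta$, with these properties:*

- *$1+Z(k_0x,t)$ solves (4).*
- *It is within $\eta/2$ of $\Psi_N$ for $|x|,|t|\le K$.*
- *Every Sobolev norm of $Z(\cdot,t)$ is $O(e^{\mu_1t})$ as $t\to-\infty$.*

*Proof.* Take $\ell_j=\cos\phi_j$ with $\sin\phi_j=jk_0/2$ and $k_0$ small. Diagonalize $A$. Multiplying a pair $(f_j,g_j)$ by a nonzero scalar function does not change $\psi$. Solving (12), we may therefore take

$$
(f_j,g_j)=(1,-\zeta_j)+C_j(1,-\bar\zeta_j)\,e^{-ijk_0x+t\sin2\phi_j},\qquad \zeta_j=e^{-i\phi_j},
$$

with constants $C_j$. So $\psi$ is $2\pi/k_0$-periodic in $x$. As $t\to-\infty$, exponentially and with all derivatives,

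$$
G_{jk}\to\frac{2\zeta_j}{1+\zeta_j\zeta_k},\qquad (G+2fg^*)_{jk}\to\frac{-2}{\zeta_k(1+\zeta_j\zeta_k)} .
$$

These Cauchy matrices are invertible. Hence $\psi=\det(G+2fg^*)/\det G$ tends to $\psi_-=\prod_j(-\zeta_j^{-2})$, which has modulus one.

Put $1+Z=\psi/\psi_-$. As $k_0\to0$ we have $\ell_j\to1$ and $\psi_-\to(-1)^N$, so $1+Z\to\Psi_N$ locally uniformly. ∎

### f. Solutions emerging from the background: proof of Theorem 2

Two difficulties arise. The breather of Lemma 1 is not localized, and on the line the growth rates fill an interval, so there is no spectral gap. We first give a Lyapunov–Perron lemma that needs no gap.

**Lemma 2.** *Let $s>1$ and $C_0\ge1$. Let $F=M+R$ be defined on the ball of radius $1/C_0$ of a real Banach space, with $M$ linear and invertible and $R(0)=0$. Let $P$ be a projection commuting with $M$, and $Q=I-P$. Assume, for $n\ge0$,*

$$
\begin{gathered}
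\|M^{-n}P\|\le C_0s^{-n},\qquad \|M^nQ\|\le C_0(1+n)s^n,\\
\|R(V)-R(V')\|\le C_0(\|V\|+\|V'\|)\|V-V'\|.
\end{gathered}\tag{13}
$$

*There is $r=r(s,C_0)>0$ such that the following holds whenever $\|W\|\le r/(2C_0)$.*

*(i) There is a unique sequence $(V_n)_{n\le0}$ with $\|V_n\|\le rs^n$ and*

$$
V_n=M^nPW+\sum_{l<n}M^{n-1-l}QR(V_l)-\sum_{n\le l<0}M^{n-1-l}PR(V_l).\tag{14}
$$

*It satisfies $V_{n+1}=F(V_n)$ and $PV_0=PW$.*

*(ii) Any backward orbit of $F$ with $V_0=W$ and $\|V_n\|\le rs_1^n$, for some $s_1>s$, is this sequence.*

*(iii) Let a family $F_\epsilon$ satisfy (13) uniformly. Suppose that $R_\epsilon$, $M_\epsilon^nP_\epsilon$ and $M_\epsilon^nQ_\epsilon$ ($n\in\mathbb Z$) converge pointwise to their values at $\epsilon=0$. Then $V_0^\epsilon\to V_0^0$.*

*Proof.* Write $|\mathbf V|_{s'}=\sup_{n\le0}s'^{-n}\|V_n\|$, and let $\mathcal T$ be the right side of (14). Let $s'\in\{s,\sqrt s\}$. On the ball $|\mathbf V|_s\le r$,

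$$\|R(V_l)-R(V_l')\|\le2C_0r\,(ss')^l\,|\mathbf V-\mathbf V'|_{s'} .$$

Also,

$$\sum_{l<n}(n-l)s^{n-1-l}(ss')^l+\sum_{n\le l<0}s^{n-1-l}(ss')^l\le Cs^n\le Cs'^n .$$

For small $r$, the map $\mathcal T$ therefore preserves the ball and has Lipschitz constant at most $1/2$ in both norms. This proves (i); the two identities follow directly from (14).

For (ii), apply variation of constants to $PV_n$ from time $0$, and to $QV_n$ from a time $n'\to-\infty$. The term $M^{n-n'}QV_{n'}$ tends to zero because $s_1>s$. This gives (14).

For (iii), the contraction property gives

$$|\mathbf V^\epsilon-\mathbf V^0|_{\sqrt s}\le2\,|\mathcal T_\epsilon\mathbf V^0-\mathcal T_0\mathbf V^0|_{\sqrt s}.$$

The $n$-th entry on the right is bounded by $2rs^n$ and tends to zero by dominated convergence. Hence its $\sqrt s$-norm tends to zero. ∎

*The lemma applies to (3).* Suppose $\gamma=0$ and the $\alpha_j$ are $T$-periodic, and let $F$ be the time-$T$ map. Its linear part acts on $(\mathrm{Re}\,z,\mathrm{Im}\,z)$ as the Fourier multiplier $M(k)$, the monodromy matrix of

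$$
y'=i(\alpha_1-\kappa)y+i\alpha_2\bar y,\qquad \kappa=k^2/2.\tag{15}
$$

Since $\alpha_1$ is real, $\det M(k)=1$ and $\|M(k)^{\pm1}\|\le e^{T\sup|\alpha_2|}$.

If the spectral radius of $M(k)$ exceeds $s$, let $P(k)$ be the eigenprojection of the larger eigenvalue. Otherwise let $P(k)=0$. In the first case the eigenvalues are at least $s-1/s$ apart, so $P(k)$ is uniformly bounded. In the second, Schur triangularization gives $\|M(k)^n\|\le C(1+n)s^n$. Plancherel's theorem yields the linear bounds in (13), and Duhamel's formula yields the bound on $R$. The constant $C_0$ depends only on $s$, the Sobolev algebra, and upper bounds for $T$ and the $|\alpha_j|$.

*Step 1: a periodic frame.* Let $T_\epsilon=1+O(\epsilon)$ be a multiple of $p$. Since $b(T_\epsilon)=0$, estimate (7) gives $e^{i\Omega T_\epsilon}=e^{3iT_\epsilon}+O(\epsilon)$. So we can choose $\omega=3+O(\epsilon)$ with $e^{i\omega T_\epsilon}=e^{i\Omega T_\epsilon}$.

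Then $c=e^{i(\Omega-\omega)t}B$ is $T_\epsilon$-periodic. By (7) and periodicity,

$$
c(t)=1-e^{i(\Omega-\omega)t}+O(\epsilon)\quad\text{uniformly for }t\in\mathbb R.\tag{16}
$$

As in paragraph d, the $\alpha_j$ are bounded, and $\int_0^t(\alpha_j-1)\,d\tau=O(\epsilon)$ on bounded intervals.

*Step 2: two spatial scales.* Take $Z,k_0,\mu_1$ from Lemma 1. We work in the algebra $\mathcal X=H^{m+1}(\mathbb T\times\mathbb R)$ of functions $V(\theta,X)$. Let $(3_\epsilon)$ be equation (3) with $\partial_x$ replaced by $k_0\partial_\theta+\epsilon\partial_X$. Let $(3_0)$ be its limit, with $\epsilon=0$, $\alpha_j=1$ and $T_0=1$.

If $V$ solves $(3_\epsilon)$ with $\epsilon\ne0$, then $z(x,t)=V(k_0x,\epsilon x,t)$ solves (3). Expanding in a Fourier series in $\theta$ and using the Cauchy–Schwarz inequality gives

$$
\|z\|_{H^m(\mathbb R)}\le C|\epsilon|^{-1/2}\|V\|_{\mathcal X}.\tag{17}
$$

We need two facts.

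(A) *Solutions of $(3_0)$ in $\mathcal X$ are global.* For each $X$, the function $1+V$ is a spatially periodic solution of (4). Conservation of mass and energy, with the Gagliardo–Nirenberg inequality, bounds it in $L^\infty$ uniformly in $X$ and $t$. The Moser product inequality and Gronwall's inequality then bound $\|V\|_{\mathcal X}$ on finite intervals.

(B) *If $V^\epsilon(0)\to V^0(0)$ in $\mathcal X$, then $V^\epsilon\to V^0$ in $C([0,T];\mathcal X)$ for every $T$.* The free groups $S_\epsilon$ are unitary and converge strongly to $S_0$, hence uniformly on compact sets of data and times. Replacing $S_\epsilon$ by $S_0$ in the Duhamel formula for $V^0$ therefore costs $o(1)$. The term $\mathcal R$ in (11) is also $o(1)$: approximate the continuous function $S_0(-\tau)\pi_j(V^0(\tau))$ by step functions and use Step 1. Gronwall's inequality proves (B).

Let $F_\epsilon=M_\epsilon+R_\epsilon$ be the time-$T_\epsilon$ map of $(3_\epsilon)$. At the Fourier variable $(j,\xi)\in\mathbb Z\times\mathbb R$, its linear part has symbol $M_\epsilon(k_0j+\epsilon\xi)$. The argument for (B), applied to (15), shows that this symbol converges to $M_0(k_0j)$.

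Choose $s\in(1,e^{\mu_1})$ different from the countably many spectral radii of the matrices $M_0(k_0j)$. Then the symbols of $P_\epsilon$ also converge pointwise, and they are uniformly bounded. By dominated convergence, $M^n_\epsilon P_\epsilon$ and $M^n_\epsilon Q_\epsilon$ converge strongly. By (B), $R_\epsilon\to R_0$ pointwise. Thus Lemma 2(iii) applies.

*Step 3: identification of the limit.* Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$, and put

$$W=\chi(X)\,Z(\theta,-n_0).$$

Take the integer $n_0\ge K$ so large that $\|W\|_{\mathcal X}\le r/(2C_0)$ and $\|Z(\cdot,n-n_0)\|_{H^m(\mathbb T)}\le re^{\mu_1n}$ for $n\le0$. Here $C_0$ is chosen to serve for both $\mathcal X$ and $H^m(\mathbb T)$. Let $(V_n^\epsilon)$ be the orbits given by Lemma 2.

Restriction to $X=0$ maps $\mathcal X$ to $H^m(\mathbb T)$ with norm at most one. It commutes with $F_0$, $M_0$ and $P_0$, whose symbols do not depend on $\xi$. So $V_n^0(\cdot,0)$ solves (14) in $H^m(\mathbb T)$ with datum $Z(\cdot,-n_0)$. By Lemma 2(ii), $V_0^0(\theta,0)=Z(\theta,-n_0)$.

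Let $V^\epsilon(t)$ be the solution of $(3_\epsilon)$ with $V^\epsilon(nT_\epsilon)=V_n^\epsilon$. Uniqueness for (4) gives $V^0(\theta,0,t)=Z(\theta,t-n_0)$. By Lemma 2(iii), (A) and (B), the solution $V^\epsilon$ exists up to time $n_0+K$ for small $\epsilon$, and converges to $V^0$ on $[0,n_0+K]$. Since $\mathcal X$ embeds in the bounded continuous functions,

$$
z(x,t):=V^\epsilon(k_0x,\epsilon x,t)\longrightarrow Z(k_0x,t-n_0)\quad(\epsilon\to0),\tag{18}
$$

uniformly for $|x|\le K$ and $|t-n_0|\le K$.

*Step 4: vanishing initial data.* Fix a small $\epsilon\neq0$. Lemma 2(i) and (17) give

$$\|z(t)\|_{H^m}\le Ce^{\mu t}\quad(t\le n_0),\qquad\mu=T_\epsilon^{-1}\log s.$$

The coefficients of (3) are $T_\epsilon$-periodic, so

$$u_n(x,t)=b(t)+e^{i\omega t}z(x,t-nT_\epsilon),\qquad n=1,2,\dots,$$

solves (2). With $t_n=nT_\epsilon+n_0$, the bound (9) holds. By (16),

$$u_n+e^{i\Omega t}=e^{i\omega t}\,[1+z(x,t-nT_\epsilon)+O(\epsilon)],$$

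uniformly in $n$. Now (18) and Lemma 1 give (10).

Finally, at some time within $\pi/|\Omega-\omega|=O(\epsilon)$ of $t_n$, the numbers $-e^{i\Omega t}$ and $e^{i\omega t}\Psi_N(0,0)$ have the same phase. This gives the lower bound on the peak. ∎

### g. Modulational instability for every driver

The following result needs no smallness of $\epsilon$.

**Theorem 3.** *Let $\gamma=0$, $\Gamma\ne0$, $\Omega\in\mathbb R$ and $m\ge1$. There are $\vartheta>0$, times $t_n$ and solutions $u_n$ of (1) such that*

$$\|u_n(0)\|_{H^m}\to0,\qquad\|u_n(t_n)-b(t_n)\|_{L^\infty}\ge\vartheta.$$

*Proof.* Normalize as in paragraph b and take $\omega=\Omega$. Then $\alpha_1=2\rho-\Omega$ and $\alpha_2=B^2$. We regard the monodromy matrix $M$ of (15) as a function of $\kappa$.

Suppose that $B$ is periodic and that $M(\kappa)$ has spectral radius greater than $1$ for some $\kappa>0$. For $s$ close to $1$, the projection $P$ is then nonzero on $H^m(\mathbb R)$. Apply Lemma 2 with a small $W=PW\ne0$. It gives $V_0\neq0$ and $V_{-n}\to0$. The data $V_{-n}$ and the times $t_n=np$ prove the theorem. Cases 1 and 2 produce such a $\kappa$.

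*Case 1: $27\Gamma^2<2\Omega^3$.* Let $B_E$ be the nearby solution on the level $H=E$ with real initial value, and let $p(E)$ be its period. At $\kappa=0$, equation (15) has the solutions $y_1=B'$ and $y_2=\partial_EB_E|_{E=0}$.

Since $dH(y)=-2\,\mathrm{Im}(\overline{B'}y)$, we have $\mathrm{Im}(\bar y_1y_2)=-\frac12$. Also $y_2(t+p)=y_2(t)-p'(0)y_1(t)$. In this basis, variation of constants gives

$$
M(\kappa)=\begin{pmatrix}1&-p'(0)\\0&1\end{pmatrix}\big(I+\kappa J+O(\kappa^2)\big),\qquad \mathrm{tr}\,J=0,\qquad J_{21}=2\int_0^p|B'|^2dt.
$$

Hence $\mathrm{tr}\,M(\kappa)=2-\kappa\,p'(0)J_{21}+O(\kappa^2)$, and it suffices to show $p'(0)<0$.

Let $\Pi(r)=\frac12r^4-\Omega r^2-2\Gamma r$. For small $E$, the equation $\Pi(r)=E$ has four simple roots $r_1<r_2<r_3<r_4$. At $E=0$ we have $r_3=0$ and $r_4=|r_1|+|r_2|$. The right side of (6) equals $-\frac14\prod_j(\rho-r_j^2)$, and $\rho$ oscillates between $r_3^2$ and $r_2^2$. Therefore

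$$
p(E)=8\int_0^{\pi/2}\frac{d\phi}{\sqrt{(r_1^2-\rho)(r_4^2-\rho)}},\qquad \rho=r_3^2\cos^2\phi+r_2^2\sin^2\phi .
$$

At $E=0$, the derivative $d(r_j^2)/dE=2r_j/\Pi'(r_j)$ is positive for $j=1,4$, negative for $j=2$, and zero for $j=3$. Both factors under the root increase with $E$, so $p'(0)<0$.

*Case 2: $27\Gamma^2>2\Omega^3$.* Complexify (15):

$$Y_1'=i(\alpha_1-\kappa)Y_1+iB^2Y_2,\qquad Y_2'=-i(\alpha_1-\kappa)Y_2-i\bar B^2Y_1.$$

Then

$$
(|Y_1|^2-|Y_2|^2)'=2\,\mathrm{Im}\,\kappa\,(|Y_1|^2+|Y_2|^2).\tag{19}
$$

For $\mathrm{Im}\,\kappa>0$, the period map acting on $\varphi=Y_2/Y_1$ therefore sends the closed unit disc into its interior. Its unique fixed point there is analytic in $\kappa$. It gives a periodic solution, with $|\varphi|<1$, of

$$
\varphi'=2i(\kappa-\alpha_1)\varphi-i\bar B^2-iB^2\varphi^2.\tag{20}
$$

Write $\langle\cdot\rangle$ for the mean over a period, and set $\Phi(\kappa)=-\langle B^2\varphi\rangle$. The corresponding Floquet solution has growth rate $\mathrm{Im}\,\kappa+\mathrm{Im}\,\Phi$, which is at least $\mathrm{Im}\,\kappa$ by (19). This rate equals $\lambda(\kappa)$, the logarithm of the spectral radius of $M(\kappa)$ divided by $p$. So $\mathrm{Im}\,\Phi\ge0$, with continuous boundary values $\lambda$ on the real axis.

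For $\kappa=iy$ with $y\to+\infty$, the linear part of (20) is damped at rate $2y$. Hence $\varphi=O(1/y)$, and two iterations give

$$
\varphi=\frac{\bar B^2}{2\kappa}+\frac{2\alpha_1\bar B^2-i(\bar B^2)'}{4\kappa^2}+O(y^{-3}).
$$

We have $\mathrm{Im}(\bar BB')=\rho(\rho-\Omega)-\Gamma\,\mathrm{Re}B$ and, on $H=0$, $\Gamma\,\mathrm{Re}B=\rho^2/4-\Omega\rho/2$. Substitution yields

$$
\Phi(\kappa)=-\frac{\langle\rho^2\rangle}{2\kappa}-\frac{\langle5\rho^3-2\Omega\rho^2\rangle}{8\kappa^2}+O(y^{-3}).\tag{21}
$$

In particular $\Phi(iy)=O(1/y)$, and the Herglotz representation reads

$$\Phi(\kappa)=\frac1\pi\int_{\mathbb R}\frac{\lambda(\tau)}{\tau-\kappa}\,d\tau.$$

If $\lambda$ vanished for all $\tau>0$, this would give $\mathrm{Re}\,\Phi(iy)\le0$. By (21), it is therefore enough to prove $\langle\rho^2(\rho-\rho_*)\rangle>0$, where $\rho_*=2\Omega/5$.

This is clear for $\Omega\le0$. For $\Omega>0$, the mean is a positive multiple of

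$$\int_0^{\rho_{\max}}\rho^{3/2}(\rho-\rho_*)\,q^{-1/2}\,d\rho.$$

The part over $\rho>2\Omega/3$ is positive. On $[0,2\Omega/3]$ the function $q$ is positive and decreasing, so the remaining part is at least

$$
q(\rho_*)^{-1/2}\int_0^{2\Omega/3}\rho^{3/2}(\rho-\rho_*)\,d\rho=q(\rho_*)^{-1/2}\Big(\frac{2\Omega}3\Big)^{5/2}\Big(\frac4{21}-\frac4{25}\Big)\Omega>0 .
$$

*Case 3: $27\Gamma^2=2\Omega^3$.* Here $|B|^2\le h^2$ and $|B-h|\le Ce^{-c_1t}$ for some $c_1>0$. With $B$ replaced by $h$, equation (15) has growth rate $h^2$ at $\kappa=\Omega/3>0$. Choose $\mu$ with

$$\max(h^2/2,\ h^2-c_1/4)<\mu<h^2.$$

Lemma 2, with $T=1$ and $s=e^\mu$, gives a solution $z_*$ of this constant-coefficient problem with $z_*(0)\ne0$ and $\|z_*(t)\|\le Ce^{\mu t}$ for $t\le0$. All norms here are $H^m$ norms.

For large $n$, let $z$ solve the true equation (3) with $z(n/4)=z_*(-3n/4)$. Put $D=z-z_*(\cdot-n)$. On $[n/4,n]$, as long as $\|D\|\le e^{\mu(t-n)}$,

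$$\tfrac d{dt}\|D\|\le\big(h^2+Ce^{\mu(t-n)}\big)\|D\|+Ce^{-c_1t}e^{\mu(t-n)}.$$

Hence $\|D(t)\|\le Ce^{(h^2-\mu-c_1/4)n}e^{\mu(t-n)}$. This closes the bootstrap and shows that $z(n)\to z_*(0)$.

Backward from $t=n/4$, the inequality $\big|\frac d{dt}\|z\|\big|\le(h^2+C\|z\|)\|z\|$ holds for small $z$. It gives $\|z(0)\|\le Ce^{(h^2-3\mu)n/4}\to0$. The theorem follows with $t_n=n$. ∎

### h. Comment on damping and thresholds

Theorem 1 includes weak damping. In Theorem 2, the inequality (10) is strict. By continuous dependence it survives small damping and small changes of the datum, with tolerances that depend on $n$.

The thresholds suggested in [3] were inferred for one fixed datum on a fixed time window, and we make no claim about that datum's long-time evolution. Theorems 2 and 3 show, however, that no threshold of the driver alone suppresses the instability or the relative amplification. Weakening the driver moves the events to the amplitude scale $|\Gamma/\Omega|$ and the time scale $\Omega^2/(\sigma|\Gamma|^2)$. There is a sharp threshold, $\epsilon=2/27$, for the amplitude of the background.

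## III. Conclusions

We have proved that periodic forcing excites rogue waves from vanishing initial conditions. For small $\sigma|\Gamma|^2/|\Omega|^3$, the dynamics follows the integrable NLS equation on the background $\Gamma/\Omega$. This is compatible with the observation in [3] that it is far from the undriven dynamics of the same datum. A fixed driver in this regime turns arbitrarily small localized data into a rogue wave of prescribed order. For every driver, the undamped background is unstable.

Two limitations remain. First, the identification of the wave profile requires small $\epsilon$, so it does not cover the main simulation of [3], where $\epsilon=1/4$; there we obtain only the exact background and its instability. Second, the data in Theorem 2 are specially constructed and the comparison (10) is local, so further peaks may occur outside the window. Identifying the first event for general drivers and generic small data is left open.

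## References

1. D. H. Peregrine, J. Austral. Math. Soc. B **25**, 16 (1983); E. A. Kuznetsov, Sov. Phys. Dokl. **22**, 507 (1977); Y.-C. Ma, Stud. Appl. Math. **60**, 43 (1979); N. Akhmediev and V. Korneev, Theor. Math. Phys. **69**, 1089 (1986).
2. N. Akhmediev, A. Ankiewicz and J. M. Soto-Crespo, Phys. Rev. E **80**, 026601 (2009); B. Guo, L. Ling and Q. P. Liu, Phys. Rev. E **85**, 026607 (2012).
3. N. I. Karachalios, P. Kyriazopoulos and K. Vetas, arXiv:1811.09812.
4. G. Fotopoulos et al., arXiv:1812.05439 and arXiv:1910.08425.
5. S. Diamantidis, T. P. Horikis and N. I. Karachalios, arXiv:2010.13174.
6. M. Bertola and A. Tovbis, Comm. Pure Appl. Math. **66**, 678 (2013).
7. C. Muñoz, arXiv:1608.08169; A. G. Athanassoulis, arXiv:2611.34274.
8. D. Hennig, N. I. Karachalios, D. Mantzavinos, J. Cuevas-Maraver and I. G. Stratis, arXiv:2307.16408.
9. Yu. S. Kivshar, N. Grønbech-Jensen and R. D. Parmentier, arXiv:patt-sol/9403004.
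10. M. J. Ablowitz and B. M. Herbst, SIAM J. Appl. Math. **50**, 339 (1990); Y. Li, D. W. McLaughlin, J. Shatah and S. Wiggins, Comm. Pure Appl. Math. **49**, 1175 (1996).
11. D. Andrade, arXiv:2611.19707; *Strong stable and unstable manifolds of deep-water Stokes waves*, arXiv:2612.32145.
12. L.-C. Zhao et al., arXiv:1709.00082.
13. V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991); O. Chvartatskyi and F. Müller-Hoissen, arXiv:1609.03391.
14. R. Johnson and J. Moser, Comm. Math. Phys. **84**, 403 (1982); P. Kargaev and E. Korotyaev, Comm. Math. Phys. **169**, 597 (1995).
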